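\documentstyle{llncs}

\def\ra{\rightarrow}
\def\la{\leftarrow}
\def\head{\mbox{\it head}}

\begin{document}

\title{The Undecidability of $k$-Provability in Hilbert-Style Predicate
Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\institute{}

\maketitle

\begin{abstract}
For every large enough $k$, the set of formulas that have a proof of at most
$k$ lines in Kleene's Hilbert-style predicate calculus is not recursive. This
holds for every choice of the propositional axioms, with or without equality.
\end{abstract}

\section*{Introduction}

A bound on the number of symbols of a proof leaves essentially finitely many
proofs to inspect. A bound on the number of lines does not, because one line
may contain arbitrarily large terms. The {\it $k$-provability problem} asks
whether a given formula has a proof of at most $k$ lines.

Parikh \cite{Parikh} gave a decision method for systems whose function symbols
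are at most unary, and Farmer \cite{Farmer} found further decidable cases.
Kraj\'{\i}\v{c}ek and Pudl\'ak \cite{KP} showed that the problem is decidable
for the cut-free sequent calculus. They also showed, as did Orevkov
\cite{Orevkov}, that it is undecidable whether a formula has a proof with a
{\it prescribed skeleton}. This does not settle $k$-provability, since some
other skeleton may give a proof that is no longer. Buss \cite{Buss} overcame
this difficulty for the sequent calculus with cut. His argument counts the
inferences of that calculus exactly, so it is not preserved by translations
between calculi. As far as we know, the problem has remained open for the
usual Hilbert-style calculi of pure predicate logic. (The corresponding
question for arithmetic, which we do not treat, is discussed in \cite{SK}.)

We prove it undecidable for Hilbert-style calculi in which both quantifiers
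are primitive, such as Kleene's \cite{Kleene}. The number $k$ can be fixed.

The method comes from Dowek's proof that typability in the
$\lambda\Pi$-calculus is undecidable \cite{Dowek}, which builds on
\cite{Huet}. There, a variable whose type is not given is applied to several
lists of arguments, so that a single unknown function must fit all of them.
The rules generate only very special unification problems, but these suffice
to encode a Post problem: one equation forces the shape of the unknown and
another compares two words. Here the missing information is a lemma. We build
a formula whose proofs are short only when they establish one costly lemma and
use it under several substitutions. The equations obtained in this way are
again very special, and we encode a Post problem in them.

Three other ideas are borrowed. Forcing two parts of a proof to be shared by
making them costly is due to Buss \cite{Buss}. Comparing a list with a shifted
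copy of itself is Plaisted's technique \cite{Plaisted}, which Levy and Veanes
\cite{LV} applied to second order unification. Reading the quantifier
inferences of a proof as a tree grammar goes back to Hetzl \cite{Hetzl}. What
is new is a lower bound for arbitrary Hilbert-style proofs that is sharp enough
to detect whether the lemma exists.

\section{Hilbert-Style Predicate Calculus}

The language has infinitely many function and predicate symbols of each arity.
Constants are function symbols of arity $0$. Both $\forall$ and $\exists$ are
primitive. We write $A[x \la t]$ for substitution, and this notation always
presupposes that $t$ is free for $x$ in $A$. The {\it head} of a term is its
outermost symbol, and the head of a variable is the variable itself.

We consider the following inferences.
\begin{enumerate}
\item Instances of propositional tautologies, as axioms.
\item The {\it substitution axioms} $\forall x A \ra A[x \la t]$ and
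$A[x \la t] \ra \exists x A$. We call $t$ the {\it term} of the axiom.
\item Modus ponens.
\item The {\it quantifier rules}, where $x$ is not free in $B$,
$$\frac{A}{\forall x A} \qquad\qquad
  \frac{B \ra A}{B \ra \forall x A} \qquad\qquad
  \frac{A \ra B}{\exists x A \ra B}$$
\item Instances of valid schemes built from formula letters, connectives and
quantifiers on a single variable $x$, as axioms. A scheme may require that $x$
is not free in some of its letters. An example is
$\forall x (B \ra A) \ra (B \ra \forall x A)$.
\item Equality axioms: valid quantifier-free formulas, their universal
closures, and the formulas $t = t' \ra (A[x \la t] \ra A[x \la t'])$.
\end{enumerate}
In 2, 4 and 5, we call $x$ the {\it variable} of the inference. The quantified
formulas displayed in the scheme are its {\it principal formulas}.

\begin{definition}
A {\it Hilbert calculus} is a decidable set of such inferences that contains\\
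$\bullet$ all the substitution axioms and modus ponens,\\
$\bullet$ all the instances of one of the first two quantifier rules,\\
$\bullet$ enough tautologies to derive each instance of $A \ra A$,
$A \ra (B \ra A)$ and $A \ra (B \ra A \wedge B)$ in a bounded number of lines.
\end{definition}

The classical and the intuitionistic predicate calculi of \cite{Kleene} are
Hilbert calculi. They remain so if their propositional axioms are replaced by
another complete finite set of schemes, or by all the tautologies. We fix a
Hilbert calculus for the rest of the paper.

\section{Provability in $k$ Lines}

A {\it proof} is a sequence of formulas, its {\it lines}, each of which is an
axiom or follows from earlier lines by a rule. A line may be used several
times. We fix one justification for each line. When proving lower bounds we
may assume that every line but the last is used as a premise.

\begin{proposition}\label{count}
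Such a proof with $a$ axioms and $g$ applications of quantifier rules has at
least $2a + g - 1$ lines.
\end{proposition}
\begin{proof}
Let $m$ be the number of applications of modus ponens. The proof has $a+g+m$
lines and its rules have $2m+g$ premises in all. Hence $a+g+m-1 \leq 2m+g$,
that is $m \geq a-1$.
\end{proof}

We now attach to a proof a structure in which each variable ranges only over
the terms that the proof supplies to it. Its universe is the set of all terms,
open or closed, of the language extended with two new constants $o$ and $o'$.
An {\it assignment} $\alpha$ maps variables to such terms, and the value of $t$
under $\alpha$ is the instance $t\alpha$.

\begin{definition}
Let $\Pi$ be a proof and $\cal A$ a set of substitution axioms of $\Pi$. A
variable is {\it generalized} if it is the variable of a quantifier rule of
$\Pi$. Given a set of terms $D_x$ for each variable $x$, an assignment $\alpha$
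is {\it admissible} if $\alpha(x) \in D_x$ for generalized $x$ and
$\alpha(x) = x$ for all other $x$. The {\it domains} are the least sets $D_x$
such that\\
$\bullet$ $x$, $o$ and $o'$ belong to $D_x$,\\
$\bullet$ $t\alpha \in D_x$ whenever $\alpha$ is admissible and some axiom of
$\cal A$ has variable $x$ and term $t$.

The {\it graph} of $\cal A$ has one edge from $\head(t)$ to $x$ for each axiom
of $\cal A$ with variable $x$ and term $t$.
\end{definition}

The identity is admissible, and $\alpha(x) \in D_x$ for every admissible
$\alpha$ and every $x$. Given an interpretation of the predicate symbols, with
equality interpreted by identity, we define truth under an arbitrary assignment
as usual, except that $\forall x$ and $\exists x$ range over $D_x$. As usual,
$A[x \la t]$ is true under $\alpha$ if and only if $A$ is true under $\alpha$
modified to send $x$ to $t\alpha$.

\begin{proposition}\label{sound}
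If the substitution axioms of $\Pi$ that are not in $\cal A$ are true under all
assignments, then every line of $\Pi$ is true under all admissible assignments.
\end{proposition}
\begin{proof}
By induction on $\Pi$. Inferences of kinds 1, 3 and 6 are sound whatever the
domains. The axioms of $\cal A$ are true because $t\alpha \in D_x$. For a
quantifier rule, the variable $x$ is generalized, so an admissible assignment
remains admissible when its value at $x$ is changed within $D_x$. For an axiom
of kind 5, the letters define subsets of $D_x$, we have $\alpha(x) \in D_x$,
and the scheme is valid in the resulting structure with universe $D_x$.
\end{proof}

\begin{proposition}\label{origin}
Let $u \in D_x$ be different from $o$ and $o'$. The graph contains a path,
possibly empty, from $\head(u)$ to $x$, and all the vertices of this path after
the first are variables. If $u$ is not a variable, then $u = t\alpha$ where
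$\alpha$ is admissible and $t$ is the term of an axiom of $\cal A$, with
$\head(t) = \head(u)$.
\end{proposition}
\begin{proof}
By induction on the stage at which $u$ enters $D_x$. The case $u = x$ is
trivial. Otherwise $u = t\alpha$ for an axiom of $\cal A$ with variable $x$ and
term $t$. If $t$ is not a variable, this axiom gives both claims. If $t$ is a
variable $y$, then $u = \alpha(y)$ entered $D_y$ earlier. We apply the
induction hypothesis and append the edge from $y$ to $x$.
\end{proof}

\section{Post Correspondence Problem}

We use the form of Post's theorem \cite{Post} in which only the first pair
varies. It results from the standard reduction to the modified correspondence
problem \cite[Section 8.5]{HU} applied to a universal machine, since the input
of the machine occurs only in the first pair.

\begin{theorem}\label{post}
There are pairs of words
$\langle \varphi_1,\psi_1 \rangle, ..., \langle \varphi_n,\psi_n \rangle$
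over a finite alphabet for which the following problem is $\Sigma_1$-complete:
given words $\varphi_0$ and $\psi_0$, is there a possibly empty sequence
$i_1, ..., i_l$ in $\{1, ..., n\}$ such that
$$\varphi_0 \varphi_{i_1} ... \varphi_{i_l} =
  \psi_0 \psi_{i_1} ... \psi_{i_l}~?$$
\end{theorem}

\begin{definition}
A {\it substitution system} has a finite signature $\Sigma$ containing a
constant, a finite set $X$ of variables called {\it parameters}, and a finite
set of other variables called {\it unknowns}. A {\it value} is a term over
$\Sigma$ and $X$. The system has finitely many equations $s' = s\sigma$, where
$s$ and $s'$ are terms over $\Sigma$, $X$ and the unknowns, and $\sigma$
substitutes values for parameters. A {\it solution} is a map $\theta$ from
unknowns to values such that $s'\theta = (s\theta)\sigma$ for each equation.
\end{definition}

Take a unary symbol for each letter, a constant $e$, a binary symbol $g$ and a
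ternary symbol $f$. For a word $\mu = a_1 ... a_j$, we write $\mu(t)$ for
$a_1(...(a_j(t))...)$. Take parameters $w$ and $x_i, y_i$ for
$1 \leq i \leq n$. Let
$\langle t_1,t'_1 \rangle, ..., \langle t_m,t'_m \rangle$ enumerate the pairs
$$\langle a(x_i),\,x_i \rangle \qquad \langle a(y_i),\,y_i \rangle \qquad
  \langle f(x_i,y_i,w),\,w \rangle$$
for all letters $a$ and all $i$. Take further parameters $z_0, ..., z_m$ and
define four substitutions, with $1 \leq j \leq m$:
$$\begin{array}{llll}
\sigma:~ & x_i \mapsto \varphi_i(e),~ & y_i \mapsto \psi_i(e),~
         & w \mapsto f(e,e,e)\\
\sigma': & x_i \mapsto e, & y_i \mapsto e, & w \mapsto e\\
\tau:    & z_j \mapsto t_j, & z_0 \mapsto g(w,e)\\
\tau':   & z_j \mapsto t'_j, & z_0 \mapsto e
\end{array}$$
A {\it history} is a value of the form
$$f(\mu_1(x_{i_1}),\nu_1(y_{i_1}),\,...\,
  f(\mu_l(x_{i_l}),\nu_l(y_{i_l}),w)\,...)$$
where $l \geq 0$ and the $\mu_j$ and $\nu_j$ are words.

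\begin{proposition}\label{shape}
A value $L$ is a history if and only if $g(L,K\tau') = K\tau$ for some value
$K$.
\end{proposition}
\begin{proof}
Assume the equation and argue by induction on $K$. The head of $K\tau$ is $g$,
so $K$ is $z_0$ or has the form $g(C,K_1)$. In the first case $L = w$. In the
second, $L = C\tau$ and $g(C\tau',K_1\tau') = K_1\tau$, so $C\tau'$ is a
history. A history does not contain $e$, so $C$ does not contain $z_0$. Thus
$L$ is obtained from $C\tau'$ by replacing some leaves $t'_j$ by $t_j$. Each
such replacement turns a history into a history.

Conversely, argue by induction on the size of the history $L$. If $L = w$, take
$K = z_0$. Otherwise $L$ has a subterm $t_j$: at the end of a non-empty word if
there is one, and at the innermost $f$ if there is none. Let $C$ be $L$ with
this occurrence replaced by $z_j$. Then $C\tau = L$, and $C\tau'$ is a smaller
history, for which the induction hypothesis gives a value $K_1$. Take
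$K = g(C,K_1)$.
\end{proof}

\begin{proposition}\label{encode}
The instance $\langle \varphi_0,\psi_0 \rangle$ of Theorem \ref{post} has a
solution if and only if there are values $K, L, U, V$ such that
$$g(L,K\tau') = K\tau \qquad f(U,V,L\sigma') = L\sigma \qquad
  \varphi_0(U) = \psi_0(V)$$
\end{proposition}
\begin{proof}
The first equation says that $L$ is a history. If $l = 0$, the second says that
$U = V = e$. If $l > 0$, it says that
$$U = \mu_1\varphi_{i_1}(e), \qquad
  \mu_j = \mu_{j+1}\varphi_{i_{j+1}}~~(j < l), \qquad \mu_l \mbox{ is empty,}$$
and likewise for $V$, the $\nu_j$ and the $\psi_i$. So the first two equations
can be satisfied exactly when $U = \varphi_{i_l} ... \varphi_{i_1}(e)$ and
$V = \psi_{i_l} ... \psi_{i_1}(e)$ for some sequence of indices. The third
equation then says that this sequence solves the Post problem.
\end{proof}

With two more unknowns, standing for $K\tau'$ and $L\sigma'$, these equations
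form a substitution system. Counting lines will only let us control systems of
a more special kind.

\begin{definition}
A {\it tree system} has a signature $\Sigma$, parameters $X$ and unknowns as
above. It also has {\it rules} $\langle x_j,r_j \rangle$ for
$1 \leq j \leq h$, where $x_j$ is a parameter and $r_j$ a value, and lists of
terms $s_0, ..., s_h$, all of the same length. We write $\sigma_j$ for
$[x_j \la r_j]$ and require the following.
\begin{itemize}
\item[(a)] The set $\Sigma \cup X$ has $h+1$ elements and the $h$ edges
$\{x_j,\head(r_j)\}$ form a tree on it. Every parameter is one of the $x_j$.
\item[(b)] For each parameter $x$ there is a position at which $s_0$ has the
entry $x$ and each $s_j$, $j \geq 1$, has the entry $x\sigma_j$.
\end{itemize}
A {\it solution} is a map $\theta$ from unknowns to values such that
$s_j\theta = (s_0\theta)\sigma_j$ for $1 \leq j \leq h$.
\end{definition}

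\begin{proposition}\label{tree}
From $\langle \varphi_0,\psi_0 \rangle$ one can compute a tree system that has
a solution if and only if the Post problem has one. Its signature, parameters,
unknowns and rules, and the length of its lists, do not depend on
$\langle \varphi_0,\psi_0 \rangle$.
\end{proposition}
\begin{proof}
Start from the substitution system of Proposition \ref{encode}, with signature
$\Sigma$ and parameters $X$. Add parameters $m_1, m_2, m_3$. Call a
substitution {\it elementary} if it is $[x \la x']$ for parameters $x$ and
$x'$, or $[x \la \gamma(m_1, ..., m_j)]$ for a symbol $\gamma \in \Sigma$ of
arity $j$.

On terms whose only variables are in $X$, each substitution of the system
agrees with a composition of elementary ones that use fresh parameters. Indeed,
first rename all the parameters of $X$ to fresh ones. It remains to replace
each fresh parameter $x$ by a given value $t$. If $t$ is a parameter, this is
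elementary. If $t = \gamma(t_1, ..., t_j)$, apply
$[x \la \gamma(m_1, ..., m_j)]$, rename $m_1, ..., m_j$ to fresh parameters,
and replace these recursively by $t_1, ..., t_j$. Let $X_1$ be the finite set
of all the parameters used, including $X$ and the $m_i$.

Add one more parameter $\xi$ and a constant $c_x$ for each $x \in X_1$. The
rules are
$$\langle \xi,\,x \rangle \qquad \langle x,\,c_x \rangle \qquad
  \langle \xi,\,\gamma(m_1, ..., m_j) \rangle$$
for $x \in X_1$ and $\gamma \in \Sigma$. They satisfy (a). The equation
$Y = Y[x \la c_x]$ says that $x$ does not occur in $Y$, and the equation
$Y = Y[\xi \la m_1]$ says that $\xi$ does not.

We now change the equations. First, we require that no parameter outside $X$
occurs in an original unknown. Second, we replace each original equation by a
chain of equations with elementary substitutions, using new unknowns for the
intermediate terms. Third, we replace each link $Y' = Y[x \la r]$ of such a
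chain by
$$H = H[x \la c_x] \qquad Y = H[\xi \la x] \qquad Y' = H[\xi \la r]$$
where $H$ is a new unknown. These three equations imply the link. Conversely,
if the link holds and $\xi$ does not occur in $Y$, they are satisfied by
$H = Y[x \la \xi]$. So a solution of the old system extends to a solution of
the new one. A solution of the new system gives one of the old system when the
constants $c_x$ are replaced by $e$.

Every equation now has the form $s' = s\sigma_j$ for a rule $j$. Give it a
position in the lists, with the entry $s$ in $s_0$, the entry $s'$ in $s_j$,
and a fresh unknown in each other list. Finally add the positions required by
(b), which impose no condition. The words $\varphi_0$ and $\psi_0$ affect only
two entries of the lists.
\end{proof}

\section{Undecidability of $k$-Provability}

Consider a tree system with $p$ parameters, $q \geq 1$ unknowns and $h$ rules,
and two positive integers $N$ and $M$. Take $N$ copies of the system, with
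pairwise disjoint symbols, parameters and unknowns. Parameters and unknowns are
regarded as variables of the predicate calculus. Let $Z_1, ..., Z_{Nq}$ be the
unknowns of all the copies, and let $S_j$ be the concatenation of the $N$
copies of the list $s_j$. Take new function symbols $d, d_1, ..., d_M$, new
variables $u_1, ..., u_M, v_0, ..., v_h$ and predicate symbols $P$ and $Q$.

\begin{definition}
For $0 \leq j \leq h$, let $T_j = d(d_1(S_j), ..., d_M(S_j))$. Let
$$E(t) ~=~ \exists u_1 ... \exists u_M\,(P(d(u_1, ..., u_M)) \ra P(t))$$
$$F(t_0, ..., t_h) ~=~ \exists Z_1 ... \exists Z_{Nq}\,
  (Q(T_0, ..., T_h) \ra Q(t_0, ..., t_h))$$
$$\Phi ~=~ \exists v_0 ... \exists v_h\,
  (F(v_0, ..., v_h) \wedge E(v_0) \wedge ... \wedge E(v_h))$$
$$b ~=~ 2M + N(2q + 2h + p)$$
\end{definition}

The free variables of $\Phi$ are the $Np$ parameters. The formula $E$ is the
costly lemma. The $N$ copies serve to make the cost of propositional reasoning
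negligible.

\begin{proposition}\label{upper}
There is a number $c$, depending only on the calculus, on $p$ and on $h$, such
that if the tree system has a solution then $\Phi$ has a proof of at most $b+c$
lines.
\end{proposition}
\begin{proof}
Let $\theta$ be the union of the $N$ copies of a solution. In this proof,
``bounded'' means bounded in terms of the calculus, $p$ and $h$. No
substitution below captures a variable, because the terms substituted contain
only parameters, and a term substituted for a parameter contains only
parameters of the same copy.

Derive $P(T_0\theta) \ra P(T_0\theta)$ in a bounded number of lines. Introduce
$\exists u_M, ..., \exists u_1$ in turn, each by one substitution axiom and one
modus ponens. This gives $E(T_0\theta)$ in $2M$ more lines. In the same way,
derive $F(T_0\theta, ..., T_h\theta)$ in $2Nq$ lines plus a bounded number.

For each parameter $x$ of the system, with copies $x^1, ..., x^N$, derive
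$$\forall x^1 ... \forall x^N\,E(T_0\theta)$$
With the first quantifier rule this takes $N$ lines. With the second, choose a
sentence $B$ of the form $G \ra G$, derive $B$ and $B \ra E(T_0\theta)$, apply
the rule $N$ times and use modus ponens. For all the parameters together, we
use $Np$ lines plus a bounded number.

For each rule $\langle x_j,r_j \rangle$, take the formula just derived for
$x_j$ and instantiate each copy of $x_j$ by the corresponding copy of $r_j$.
This takes $2N$ lines. Since $\theta$ is a solution in each copy, the result is
$E(T_j\theta)$. For all the rules together, we use $2Nh$ lines.

Finally form the conjunction and introduce $\exists v_h, ..., \exists v_0$, in
a bounded number of lines.
\end{proof}

For the converse, we first set apart the axioms spent on the quantifiers
$\exists Z_i$.

\begin{definition}
A formula is {\it special} if it has the form
$$\exists z_1 ... \exists z_l\,(Q(t_0, ..., t_h) \ra Q(t'_0, ..., t'_h))$$
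where $l \geq 1$ and none of $z_1, ..., z_l$ occurs in $t'_0, ..., t'_h$. A
substitution axiom is {\it ordinary} if its principal formula is not special.
\end{definition}

\begin{proposition}\label{erase}
Every proof of $\Phi$ contains at least $Nq$ axioms that are not ordinary
substitution axioms.
\end{proposition}
\begin{proof}
An inference has only one variable. So it is enough to show that each
$Z = Z_i$ is the variable of an axiom that has a special principal formula.
Assume that this fails for $Z$. Let $\bot$ be a contradictory sentence, and let
$A^\circ$ be $A$ with every maximal special subformula beginning with
$\exists Z$ replaced by $\bot$.

A substitution without capture neither creates nor destroys special
subformulas, so $(A[x \la t])^\circ = A^\circ[x \la t]$. The operation creates
no free variable. It commutes with the connectives, and with the quantifiers
except at a special formula beginning with $\exists Z$. Hence every axiom of
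the proof becomes an axiom of the same kind, and is valid. Every application of
a rule becomes an application of the same rule, except that the conclusion of
the third quantifier rule may become the valid formula $\bot \ra B^\circ$. Thus
$\Phi^\circ$ is valid. But $F(v_0, ..., v_h)^\circ$ is
$\exists Z_1 ... \exists Z_{i-1}\,\bot$, so $\Phi^\circ$ is contradictory.
\end{proof}

Now let $\Pi$ be a proof of $\Phi$, and let $\cal A$ be the set of its ordinary
substitution axioms. With the domains of Section 2, interpret\\
$\bullet$ $P$ by the set of terms $d(t_1, ..., t_M)$ such that
$t_\rho \in D_{u_\rho}$ for all $\rho$,\\
$\bullet$ $Q$ by the set of tuples $(T_0\theta, ..., T_h\theta)$, where
$\theta$ replaces $Z_1, ..., Z_{Nq}$ by arbitrary terms.\\
Equality is interpreted by identity, and the other predicates arbitrarily.

\begin{proposition}\label{truth}
There is such a $\theta$ for which $d_\rho(S_j\theta) \in D_{u_\rho}$ for all
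$\rho$ and $j$.
\end{proposition}
\begin{proof}
We first check that a substitution axiom $A[z_1 \la t] \ra \exists z_1 A$ with
a special principal formula is true under every assignment. If its antecedent
is true, then some values of $z_1, ..., z_l$, not necessarily in their domains,
make
$$Q(t_0, ..., t_h) \ra Q(t'_0, ..., t'_h)$$
true. It is enough to find such values in $\{o,o'\}$, since $o$ and $o'$ lie in
every domain. The right-hand atom does not depend on these values. If it is
true, we are done.

Otherwise the left-hand atom is false, and we change the values one at a time,
keeping it false. Fix the values of all the variables but one, $z$, and regard
the parameters and the variables occurring in these values as constants. The
values of $z$ that make the atom true are given by a first order unification
problem between $(t_0, ..., t_h)$ and $(T_0, ..., T_h)$, whose variables are
$z$ and fresh copies of the $Z_i$. So they form either the empty set or the set
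of instances of one term. If this set contains both $o$ and $o'$, that term is
a variable and the set contains every term. As the current value of $z$ is not
in the set, one of $o$ and $o'$ is not in it either.

By Proposition \ref{sound}, $\Phi$ is therefore true under the identity. Take
witnesses for $v_0, ..., v_h$. The antecedent in $F$ is true for all values of
the $Z_i$, so the witnesses are $T_0\theta, ..., T_h\theta$ for some $\theta$.
The antecedent in $E$ is true for all values of the $u_\rho$ in their domains,
so each $T_j\theta$ belongs to the interpretation of $P$.
\end{proof}

\begin{proposition}\label{lower}
Assume $M \geq N(h+p+1)$. If $\Phi$ has a proof of fewer than $b+N-1$ lines,
then the tree system has a solution.
\end{proposition}
\begin{proof}
Let $\Pi$ be such a proof, in which every line but the last is used, and let
$\theta$ be given by Proposition \ref{truth}.

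\medskip\noindent{\it The lemma is shared.}
By Proposition \ref{origin}, each $d_\rho$ is the head of the term of an
ordinary axiom. If each were the head of at least two, then by Propositions
\ref{count} and \ref{erase} the number of lines would be at least
$$2(Nq+2M)-1 ~=~ b + 2M - N(2h+p) - 1 ~\geq~ b+N-1$$
So for some $\rho$ there is exactly one such axiom. Write its term as
$d_\rho(R)$, where $R$ is a list of terms. By Proposition \ref{origin} again,
there are admissible assignments $\alpha_0, ..., \alpha_h$ such that
$$R\alpha_j = S_j\theta \qquad (0 \leq j \leq h)$$

\medskip\noindent{\it The parameters need distinct generalized variables.}
Let $x$ be a parameter of some copy. When working in a copy, we write
$x_j, r_j, \sigma_j$ for the copies of these objects. Let $\hat{x}$ be the
entry of $R$ at the position given for $x$ by (b). Then
$$\hat{x}\alpha_0 = x \qquad\qquad
  \hat{x}\alpha_j = x\sigma_j \quad (1 \leq j \leq h)$$
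The first equality shows that $\hat{x}$ is a variable and that the map
$x \mapsto \hat{x}$ is injective. By (a), $x = x_j$ for some $j$, and then
$\hat{x}\alpha_j = r_j \neq x$. So $\hat{x}$ is generalized. Hence $\Pi$ has at
least $Np$ applications of quantifier rules.

\medskip\noindent{\it Some copy is isolated.}
Let $\Gamma$ be the graph of $\cal A$, with the edges that leave
$d_1, ..., d_M$ removed and the directions forgotten. Let $V_i$ be the set of
the $h+1$ symbols and parameters of the $i$-th copy. For each rule
$\langle x_j,r_j \rangle$ of this copy, both $x_j$ and $r_j$ belong to
$D_{\hat{x}_j}$. By Proposition \ref{origin}, both $x_j$ and $\head(r_j)$ are
connected to $\hat{x}_j$ in $\Gamma$. By (a), $V_i$ is therefore contained in
one connected component of $\Gamma$. Call the copy {\it isolated} if this
component is exactly $V_i$.

Assume that no copy is isolated. A component that contains $l \geq 2$ of the
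sets $V_i$ has at least $l(h+1)-1$ edges. A component that contains exactly one
has at least $h+2$ vertices, hence at least $h+1$ edges. In both cases there
are at least $h + 1/2$ edges for each set $V_i$ contained in the component. So
$\Gamma$ has at least $Nh + N/2$ edges. These are ordinary axioms, distinct
from the $M$ or more ordinary axioms whose edges were removed. By Propositions
\ref{count} and \ref{erase}, the number of lines is at least
$$2(Nq + M + Nh + N/2) + Np - 1 ~=~ b+N-1$$
which is a contradiction.

\medskip\noindent{\it An isolated copy gives a solution.}
Let the $i$-th copy be isolated and let $X_i$ be its set of parameters. For
$x \in X_i$, the variable $\hat{x}$ is connected to $x$, so it belongs to
$X_i$. Thus $x \mapsto \hat{x}$ is a permutation of $X_i$. It follows that for
every $y \in X_i$ the term $y\alpha_0$ is in $X_i$, and that
$$y\alpha_j = (y\alpha_0)\sigma_j \qquad (1 \leq j \leq h)$$
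If $y$ is a variable outside $X_i$, then the head of $y\alpha_j$ is not in
$V_i$, for otherwise Proposition \ref{origin} would connect $y$ to $V_i$.

Let $\pi(t)$ be the term obtained from $t$ by replacing every maximal subterm
whose head is not in $V_i$ by a fixed constant of the $i$-th copy. By the last
paragraph and induction on $t$, we have $\pi(t\alpha_j) = \pi(t)\alpha_j$ for
every term $t$ and every $j \geq 0$. The variables of $\pi(t)$ are in $X_i$, so
for $j \geq 1$
$$\pi(S_j\theta) ~=~ \pi(R)\alpha_j ~=~ (\pi(R)\alpha_0)\sigma_j ~=~
  \pi(S_0\theta)\sigma_j$$
Put $\theta'(Z) = \pi(Z\theta)$ for the unknowns $Z$ of the $i$-th copy. At the
positions that belong to this copy, the list $\pi(S_j\theta)$ is $s_j\theta'$.
Hence $s_j\theta' = (s_0\theta')\sigma_j$ for all $j \geq 1$, and $\theta'$ is
a solution.
\end{proof}

\begin{theorem}
For every Hilbert calculus there is a number $k_0$ such that, for each
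$k \geq k_0$, the set of formulas that have a proof of at most $k$ lines is
$\Sigma_1$-complete. In particular, $k$-provability is undecidable.
\end{theorem}
\begin{proof}
The set is recursively enumerable. The tree systems of Proposition \ref{tree}
all have the same $p$, $q$ and $h$. Let $c$ be given by Proposition
\ref{upper}, let $N = c+3$, and let $M$ be any integer such that
$M \geq N(h+p+1)$. The formula $\Phi$ is computable from
$\langle \varphi_0,\psi_0 \rangle$, and $b$ does not depend on this pair.

If the Post problem has a solution, then $\Phi$ has a proof of at most $b+c$
lines, by Proposition \ref{upper}. If it has none, then every proof of $\Phi$
has at least $b+N-1 = b+c+2$ lines, by Proposition \ref{lower}. So the problem
of Theorem \ref{post} reduces to $k$-provability, both for $k = b+c$ and for
$k = b+c+1$. Increasing $M$ by one increases $b$ by two, so every large enough
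$k$ is obtained.
\end{proof}

\begin{remark}
The formula $\Phi$ is provable whether or not the Post problem has a solution.
One may take any $\theta$ and prove the $h+1$ formulas $E(T_j\theta)$
separately, in about $2M$ lines each. Thus the least number of lines of a proof
is not computable, even when a proof of the formula is supplied with it.
\end{remark}

\begin{remark}
For each $k$, the formulas $\Phi$ lie in one finite language and do not contain
equality. They do contain free variables, and we make no claim for sentences.
The proof also uses the axiom $A[x \la t] \ra \exists x A$, which introduces an
existential quantifier in exactly two lines. It does not cover calculi in which
$\exists$ is only an abbreviation for $\neg\forall\neg$.
\end{remark}

\end{document}
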